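\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\BJP}{\mathsf{BJP}^+}
\newcommand{\BJS}{\mathsf{BJS}^+}
\newcommand{\TWJ}{\mathsf{TWJ}^+}
\newcommand{\Sfin}{\mathsf{S}_{\mathrm{fin}}}
\newcommand{\Pfin}{\mathcal{P}_{\mathrm{fin}}}
\newcommand{\Lone}{\mathcal{L}_1}
\newcommand{\Lor}{\mathcal{L}_1^{\to,\lor}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\x}{\mathtt{x}}
\newcommand{\y}{\mathtt{y}}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\B}{\mathtt{B}}
\newcommand{\G}{\mathtt{G}}
\newcommand{\Id}{\mathtt{Id}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ext}[1]{\lVert #1\rVert}

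\title{Undecidability in Relevant Logic with One Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the one-variable fragment of a positive relevant logic is undecidable whenever the logic is valid on all finite semilattice frames and extends $\mathsf{B}^+$ by hypothetical syllogism and at least one of prefixing and suffixing. When both prefixing and suffixing are present, undecidability persists for one-variable formulas built from implication and disjunction alone.

In particular, the one-variable fragments of $\mathsf{R}$, $\mathsf{E}$, $\mathsf{T}$ and the semilattice logic $\mathsf{S}$ are undecidable. This answers a question of Urquhart, whose bound for $\mathsf{R}$, $\mathsf{E}$ and $\mathsf{T}$ was four variables. It also extends Knudstorp's interval of undecidable logics at both ends.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

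The relevant logics $\mathsf{R}$, $\mathsf{E}$ and $\mathsf{T}$ have been known to be undecidable since the work of Urquhart~\cite{U84}, but it has remained unclear how little of their language is enough for this. On the decidable side lie the implication fragment of $\mathsf{R}$~\cite{Kripke}, its implication-conjunction fragment~\cite{Meyer}, and its variable-free fragment with the constants $\mathfrak{t}$ and $\mathfrak{f}$, which has only $3088$ formulas up to equivalence~\cite{Slaney}. On the other side, Urquhart~\cite{U07} proved that four variables suffice for undecidability. He left the cases of one, two and three variables open, and returned to the question in his list of open problems~\cite{U16}.

Recently, Knudstorp~\cite{K24,K26} settled another problem on that list by proving that the semilattice logic $\mathsf{S}$ of~\cite{U72} is undecidable. The main theorem of~\cite{K26} states that every set of formulas $\mathsf{L}$ with
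\[
 \TWJ\subseteq \mathsf{L}\subseteq \mathrm{Log}(\Pfin(\mathbb{N}),\cup,\varnothing)
\]
is undecidable. Here $\TWJ$ is the basic logic $\mathsf{B}^+$ extended by hypothetical syllogism, prefixing and suffixing. The proof uses all three axioms, all three connectives $\to,\land,\lor$, infinite countermodels, and an unbounded number of variables.

We improve the theorem in each of these respects. Let $\BJP$ and $\BJS$ be the extensions of $\mathsf{B}^+$ by hypothetical syllogism together with only prefixing, respectively only suffixing. Let $\Sfin$ be the logic of the \emph{finite} semilattice frames. Our main result, Theorem~\ref{th:main}, says that
\begin{enumerate}[label=(\Alph*)]
\item if $\BJP\cap\BJS\subseteq\mathsf{L}\subseteq\Sfin$, then the one-variable fragment of $\mathsf{L}$ is undecidable, and
\item if $\TWJ\subseteq\mathsf{L}\subseteq\Sfin$, then so is its one-variable $\{\to,\lor\}$-fragment.
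\end{enumerate}
Both intervals contain Knudstorp's. Thus Urquhart's question has the strongest possible answer: $\mathsf{R}$, $\mathsf{E}$ and $\mathsf{T}$ are undecidable with one variable, even without negation and conjunction. In view of known decidability results, no further axiom can be dropped in (A), and no further connective in (B). We do not know whether conjunction can also be dropped throughout the larger interval of (A).

The proof begins with a tiling reduction. For each finite set $\W$ of Wang tiles we construct a formula $\psi_\W$ such that
\begin{enumerate}[label=(\roman*)]
\item if $\W$ does not tile the plane, then $\psi_\W$ is a theorem of both $\BJP$ and $\BJS$, and
\item if $\W$ tiles the plane periodically, then a finite semilattice frame refutes $\psi_\W$.
\end{enumerate}
We then give two translations that preserve provability and finite refutability. The first merges two variables into one and can be iterated. The second removes conjunction.

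The tiling reduction builds on~\cite{K26}. From there we take the use of left and right multiplication as the two directions of a grid, the argument of Lemma~\ref{lm:p}, the propagation of a formula $\varphi$ by means of $\varphi\land(\varphi\to\varphi)$, the detection of idle steps by modular counting, and the countermodel on finite sets. What is new is a construction of the grid that needs only one of the two affixing axioms. Periodic tilings are a classical tool for finite structures~\cite{GK,BGG}, and were recently applied to Medvedev's logic in~\cite{AK}. Simulating variables by attaching definable points to a model is familiar from modal logic~\cite{CR}. Our second translation uses two old devices: new variables as abbreviations for subformulas, as in Meyer's reduction to formulas of second degree (see~\cite{U07}), and double negation relative to a fixed consequent.

The paper is organized as follows. \S\ref{sec:pre} fixes the logics and the tiling problem. \S\ref{sec:chains} explains how a grid arises from either affixing axiom. The tiling formulas are defined in \S\ref{sec:formulas}, and (i) and (ii) are proved in \S\ref{sec:lemmas}. The two translations occupy \S\ref{sec:one} and \S\ref{sec:conj}, and \S\ref{sec:results} draws the conclusions.

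\section{Preliminaries}\label{sec:pre}

We recall the logics and their semantics, largely in the notation of~\cite{K26}, and then put the tiling problem in the form we need.

\subsection{Syntax}
The language $\mathcal{L}$ is built from propositional variables by $\land$, $\lor$ and $\to$. Implication binds most weakly and associates to the right. We fix a variable $p$ and write $\Lone$ for the set of formulas with no other variable, and $\Lor$ for the set of formulas in $\Lone$ without $\land$.

The logic $\mathsf{B}^+$ has the axiom schemes
\begin{gather*}
\varphi\to\varphi,\qquad \varphi\land\psi\to\varphi,\qquad \varphi\land\psi\to\psi,\qquad \varphi\to\varphi\lor\psi,\qquad \psi\to\varphi\lor\psi,\\
(\varphi\to\psi)\land(\varphi\to\chi)\to(\varphi\to\psi\land\chi),\qquad
(\varphi\to\chi)\land(\psi\to\chi)\to(\varphi\lor\psi\to\chi),\\
\varphi\land(\psi\lor\chi)\to(\varphi\land\psi)\lor(\varphi\land\chi).
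\end{gather*}
Its rules are modus ponens, adjunction, and the \emph{affixing rules}, which lead from $\varphi\to\psi$ to $(\chi\to\varphi)\to(\chi\to\psi)$ and to $(\psi\to\chi)\to(\varphi\to\chi)$. In $\mathsf{B}^+$, the formula $\varphi\lor\psi\to\chi$ is equivalent to $(\varphi\to\chi)\land(\psi\to\chi)$. We consider three further schemes:
\begin{align*}
&(\varphi\to\psi)\land(\psi\to\chi)\to(\varphi\to\chi) &&\text{(hypothetical syllogism)},\\
&(\varphi\to\psi)\to((\chi\to\varphi)\to(\chi\to\psi)) &&\text{(prefixing)},\\
&(\varphi\to\psi)\to((\psi\to\chi)\to(\varphi\to\chi)) &&\text{(suffixing)}.
\end{align*}
Adding the first and second to $\mathsf{B}^+$ gives $\BJP$, the first and third $\BJS$, the second and third $\mathsf{TW}^+$, and all three $\TWJ$. These logics are closed under substitution, and $\TWJ\subseteq\mathsf{T}^+\subseteq\mathsf{E}^+\subseteq\mathsf{R}^+$.

\subsection{Semantics}
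We write the ternary relation of a Routley--Meyer frame as an operation $\cdot:K\times K\to\mathcal{P}(K)$, extended to sets of points by taking unions. In a model, $\land$ and $\lor$ are evaluated classically at each point, and
\[
 u\Vdash\varphi\to\psi\quad\text{iff}\quad\text{for all $v\Vdash\varphi$ and all $w\in u\cdot v$, we have $w\Vdash\psi$.}
\]
We write $\ext{\varphi}$ for the set of points satisfying $\varphi$. The three schemes above correspond, in order, to the frame conditions
\begin{align*}
\text{(h)}&\quad u\cdot v\subseteq u\cdot(u\cdot v),\\
\text{(p)}&\quad (u\cdot v)\cdot w\subseteq u\cdot(v\cdot w),\\
\text{(s)}&\quad (u\cdot v)\cdot w\subseteq v\cdot(u\cdot w).
\end{align*}
Normal points play no role in our arguments, since we use completeness only in the following form~\cite{RM72} (see also~\cite[\S2.2]{K26}).

\begin{Fact}\label{fact:complete}
If $\varphi\to\psi$ is not a theorem of $\BJP$, then in some model satisfying (h) and (p) there is a point that satisfies $\varphi$ but not $\psi$. The same holds for $\BJS$, with (s) in place of (p).
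\end{Fact}

\begin{Definition}
A \emph{semilattice frame} is a join-semilattice $(S,\sqcup,0)$ with least element $0$. A \emph{semilattice model} adds a valuation $V$, assigning an arbitrary subset of $S$ to each variable. Formulas are evaluated as above, with $u\cdot v=\{u\sqcup v\}$. The model and its frame \emph{refute} $\varphi$ if $0\nVdash\varphi$. The logic $\mathsf{S}$ consists of the formulas refuted by no semilattice frame, and $\Sfin$ of those refuted by no finite one.
\end{Definition}

Note that $0\Vdash\varphi\to\psi$ iff $\ext\varphi\subseteq\ext\psi$. We have
\[
 \mathsf{R}^+\subseteq\mathsf{S}\subseteq\mathrm{Log}(\Pfin(\mathbb{N}),\cup,\varnothing)\subseteq\Sfin .
\]
The first inclusion is from~\cite{U72}. The last holds because every finite semilattice frame is a homomorphic image of $\Pfin(\mathbb{N})$, and pulling a valuation back along a surjective homomorphism preserves satisfaction and refutation.

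The next lemma allows us to enlarge a semilattice model without disturbing its original points.

\begin{Lemma}\label{lm:upset}
Let $(S,V)$ and $(S',V')$ be semilattice models such that $S$ is a subsemilattice of $S'$ containing $0$ and $U=S'\setminus S$ is upward closed. Let $\sigma$ be a substitution with $\ext{\sigma q}'=V(q)\cup U$ for every variable $q$ of $\varphi$. Then $\ext{\sigma\varphi}'=\ext\varphi\cup U$.
\end{Lemma}
\begin{proof}
By induction on $\varphi$. Only the case $\varphi=\alpha\to\beta$ needs comment. If $u\in U$ or $v\in U$, then $u\sqcup v\in U\subseteq\ext{\sigma\beta}'$. So every point of $U$ satisfies $\sigma\varphi$, and at a point of $S$ only the arguments $v\in S$ matter.
\end{proof}

\subsection{The tiling problem}
A \emph{tile} $t$ has four edge colours $t_W,t_E,t_N,t_S$. For a finite nonempty set $\W$ of tiles, a \emph{tiling} of a subset of $\mathbb{Z}^2$ is a map $\tau$ from it to $\W$ with $\tau(i,j)_E=\tau(i+1,j)_W$ and $\tau(i,j)_N=\tau(i,j+1)_S$ wherever both sides are defined. By K\H{o}nig's Lemma, $\W$ tiles the plane iff it tiles every finite square. A tiling of the plane is \emph{periodic} if it is invariant under $(P,0)$ and $(0,P)$ for some $P\geq1$. We use the following strengthening of Berger's theorem~\cite{Berger}.

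\begin{Theorem}[Gurevich and Koryakov~\cite{GK}; see also~\cite{BGG}]\label{th:GK}
No decidable set contains every tile set that does not tile the plane and no tile set that tiles it periodically.
\end{Theorem}

To represent a periodic tiling by a finite rectangle, we decorate the tiles. Our \emph{letters} are $\x$, $\y$ and $\dd$, standing for a step to the right, a step upwards and an idle step. Put $e_\x=(1,0)$, $e_\y=(0,1)$ and $e_\dd=(0,0)$. We also read these vectors modulo $3$.

\begin{Definition}[Labels]
A \emph{label} for $\W$ is a tuple $\ell=(t,\kappa,\alpha,\beta,\mu,\nu)$, where $t\in\W$, $\kappa\in(\mathbb{Z}/3\mathbb{Z})^2$, $\alpha$ and $\beta$ are colours occurring in $\W$, and $\mu,\nu\in\{\mathrm{first},\mathrm{plain},\mathrm{last}\}$, such that
\[
 t_W=\alpha\ \text{ if }\mu\neq\mathrm{plain},\qquad t_S=\beta\ \text{ if }\nu\neq\mathrm{plain}.
\]
We call $\kappa$ the \emph{residue} of $\ell$. For labels $\ell,\ell'$, put
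\begin{align*}
\ell\rhd_\x\ell'&\quad\text{iff}\quad t_E=t'_W,\quad \kappa'=\kappa+e_\x,\quad \alpha'=\alpha,\quad \nu'=\nu,\\
\ell\rhd_\y\ell'&\quad\text{iff}\quad t_N=t'_S,\quad \kappa'=\kappa+e_\y,\quad \beta'=\beta,\quad \mu'=\mu,\\
\ell\rhd_\dd\ell'&\quad\text{iff}\quad \ell=\ell'.
\end{align*}
A label is \emph{initial} if $\kappa=e_\x$ and $\mu=\nu=\mathrm{first}$. It is \emph{$\x$-final} if $\mu=\mathrm{last}$, and \emph{$\y$-final} if $\nu=\mathrm{last}$. No label is $\dd$-final. A \emph{labelling} of $R\subseteq\mathbb{N}^2$ is a map $\lambda$ from $R$ to labels such that $\lambda(s)\rhd_c\lambda(s+e_c)$ whenever $c$ is a letter and $s,s+e_c\in R$.
\end{Definition}

In a labelling of a rectangle, $\alpha$ and $\nu$ are constant along rows, while $\beta$ and $\mu$ are constant along columns.

\begin{Lemma}\label{lm:labtotile}
Let $k\geq1$, and let $\lambda$ be a labelling of $[1,m]\times[0,n]$ with $\lambda(1,0)$ initial. Suppose that $m=k+1$ or $\lambda(m,0)$ is $\x$-final, and that $n=k$ or $\lambda(m,n)$ is $\y$-final. Then $\W$ tiles a $k\times k$ square.
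\end{Lemma}
\begin{proof}
We have $\mu=\mathrm{first}$ in column $1$ and $\nu=\mathrm{first}$ in row $0$, so $m\geq2$ and $n\geq1$. Let $\tau$ be the tile component of $\lambda$, and consider the tiled block $[1,m-1]\times[0,n-1]$. If $\lambda(m,0)$ is $\x$-final, then $\mu\neq\mathrm{plain}$ in columns $1$ and $m$. Hence $\tau(1,j)_W=\tau(m,j)_W=\tau(m-1,j)_E$ for all $j$, and the block can be repeated horizontally. Otherwise it has width $k$. In the same way, the block can be repeated vertically or has height $k$.
\end{proof}

\begin{Lemma}\label{lm:tiletolab}
If $\W$ tiles the plane, then there is a labelling $\lambda$ of $R=\mathbb{N}^2$ such that $\lambda(1,0)$ is initial, $\lambda(s)$ has residue $s$ modulo $3$, and $s+e_c\in R$ whenever $\lambda(s)$ is not $c$-final. If $\W$ tiles the plane with period $P$, there is such a labelling of $R=[0,P+1]\times[0,P]$.
\end{Lemma}
\begin{proof}
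Given the tiling $\tau$, put
\[
 \lambda(i,j)=\big(\tau(i,j),\ (i,j)\bmod3,\ \tau(1,j)_W,\ \tau(i,0)_S,\ \mu_i,\ \nu_j\big).
\]
Here $\mu_1=\nu_0=\mathrm{first}$, in the periodic case $\mu_{P+1}=\nu_P=\mathrm{last}$, and all other $\mu_i,\nu_j$ are $\mathrm{plain}$.
\end{proof}

\section{Rectangles in (h)-(p) and (h)-(s) models}\label{sec:chains}

In this section we explain where the grid comes from, and prove two auxiliary lemmas. Consider a sequence of points, each obtained from its predecessor by right multiplication, whose factors spell the word $\x^m\y^n$. We want to remove the first factor. That is, we want a sequence spelling $\x^{m-1}\y^n$ from which the original one is recovered, point by point, by left multiplication. Repeating this gives sequences spelling $\x^i\y^n$ for $1\leq i\leq m$. The points reached after $\x^i\y^j$ then form a rectangle, in which left multiplication moves to the right and right multiplication moves up.

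Under (p), the first factor can be removed directly. This is the inductive step of~\cite[Lemma~3.1]{K26}.

\begin{Lemma}\label{lm:p}
Assume \textnormal{(p)}. If $u_1\in a\cdot v_1$ and $u_{j+1}\in u_j\cdot b_{j+1}$ for $1\leq j<n$, then there are $v_2,\dots,v_n$ with $v_{j+1}\in v_j\cdot b_{j+1}$ and $u_{j+1}\in a\cdot v_{j+1}$ for $1\leq j<n$.
\end{Lemma}
\begin{proof}
Given $v_j$, we have $u_{j+1}\in(a\cdot v_j)\cdot b_{j+1}\subseteq a\cdot(v_j\cdot b_{j+1})$.
\end{proof}

Under (s), the two factors of a product change places at each step. After two steps they are back in their original order.

\begin{Lemma}\label{lm:s}
Assume \textnormal{(s)}. If $u\in a\cdot v$ and $u'\in(u\cdot z)\cdot b$, then there are $a'\in a\cdot z$ and $v'\in v\cdot b$ with $u'\in a'\cdot v'$.
\end{Lemma}
\begin{proof}
We have $((a\cdot v)\cdot z)\cdot b\subseteq(v\cdot(a\cdot z))\cdot b\subseteq(a\cdot z)\cdot(v\cdot b)$.
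\end{proof}

So (s) can do the work of (p), provided every other factor is an idle one that can be absorbed by $a$. Each removal uses up half of the factors, so we insert exponentially many idle letters in advance.

\begin{Definition}\label{def:words}
For a nonempty word $\w=c_1\cdots c_n$ over $\{\x,\y,\dd\}$, put
\[
 \w^+=\begin{cases}\x\,c_1c_2\cdots c_n&\text{in case (p)},\\ \x\,c_1\,\dd\,c_2\,\dd\cdots\dd\,c_n&\text{in case (s)}.\end{cases}
\]
The $j$th position of $\w$ \emph{corresponds} to the position of the displayed $c_j$ in $\w^+$. For $m\geq1$ and $n\geq0$, define $\w_{1,n}=\x\y^n$ and $\w_{m+1,n}=\w_{m,n}^+$.
\end{Definition}

The word $(\w\dd^\rho c)^+$ equals $\w^+\dd^{\rho}c$ in case (p), and $\w^+\dd^{2\rho+1}c$ in case (s). By induction on $m$,
\begin{equation}\label{eq:words}
 \w_{m+1,0}=\w_{m,0}\,\dd^{\rho_m}\,\x\qquad\text{and}\qquad \w_{m,n+1}=\w_{m,n}\,\dd^{\rho_m}\,\y,
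\end{equation}
where $\rho_m=0$ in case (p) and $\rho_m=2^{m-1}-1$ in case (s). In particular, for $j\leq n$ the word $\w_{m,j}$ is a prefix of $\w_{m,n}$, and the last position of this prefix corresponds to the last position of the prefix $\w_{m+1,j}$ of $\w_{m+1,n}$.

\section{The tiling formulas}\label{sec:formulas}

We now define $\psi_\W$, and afterwards describe the purpose of its parts.

\begin{Definition}[Tiling formulas]
Use each label for $\W$ and each of the three letters as a propositional variable. Below, $\ell$ and $\ell'$ range over labels, $c$ over letters and $\kappa$ over residues. Empty disjunctions are omitted. Put
\begin{align*}
\mathtt{N}_c(\ell)&:=\ell\lor\bigvee\{\ell'\mid\ell\rhd_c\ell'\},
&\mathtt{Z}&:=\bigvee_{\ell\neq\ell'}(\ell\land\ell'),\\
\B_\kappa&:=\mathtt{Z}\lor\bigvee\{\ell\mid\text{the residue of $\ell$ is not $\kappa$}\},
&\B_{\kappa,c}&:=\B_\kappa\lor\bigvee\{\ell\mid\ell\text{ is $c$-final}\},\\
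\G&:=\bigvee_\ell\Big[\ell\land\bigwedge_c(c\to\mathtt{N}_c(\ell))\Big],
&\G'&:=\G\land(\G\to\G),\\
\mathtt{H}&:=(\mathtt{Z}\to\mathtt{Z})\land\bigwedge_\ell(\ell\to\mathtt{N}_\x(\ell)),
&\Id&:=\bigwedge_\ell(\ell\to\ell).
\end{align*}
To each letter $c$ we attach a formula $c'$:
\[
\x':=\x\land\G'\land\mathtt{H}\land\bigvee\{\ell\mid\ell\text{ is initial}\},\qquad
\y':=\y\land\G',\qquad
\dd':=\dd\land\G'\land\Id .
\]
Finally, let $\mathtt{A}_{\kappa,c}:=c'\to\B_{\kappa+e_c}$ and
\begin{align*}
\gamma&:=\Id\land(\x'\to\x')\land\bigwedge_{\kappa,c}\big[\mathtt{A}_{\kappa,c}\lor(\dd\to\mathtt{A}_{\kappa,c})\to\B_{\kappa,c}\big],\\
\psi_\W&:=(\dd\to\gamma)\to(\dd\to(\x'\to\B_{e_\x})).
\end{align*}
\end{Definition}

The formula $\G$ gives a point a label and constrains right multiplication. The formula $\mathtt{H}$ constrains left multiplication. Both allow a step to leave the label unchanged, as they must in a semilattice, where a factor may already have been absorbed. Such steps are excluded by negative information: a point that satisfies $\G$ and refutes $\B_\kappa$ has exactly one label, and this label has residue $\kappa$. The last conjunct of $\gamma$ supplies, at a point whose label is not $c$-final, a $c$-step to a point of the next residue. Its first disjunct is used under (p), and its second under (s).

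\section{The tiling lemmas}\label{sec:lemmas}

\subsection{The first tiling lemma}

\begin{Lemma}\label{lm:first}
If $\psi_\W\notin\BJP$ or $\psi_\W\notin\BJS$, then $\W$ tiles the plane.
\end{Lemma}
\begin{proof}
By Fact~\ref{fact:complete}, there is a model satisfying (h) and one of (p) and (s), with a point $g$ such that
\[
 g\Vdash\dd\to\gamma\qquad\text{and}\qquad g\nVdash\dd\to(\x'\to\B_{e_\x}).
\]
Fix one of the cases (p) and (s) that applies, and read Definition~\ref{def:words} accordingly. Let
\[
 Q=\bigcup\{g\cdot z\mid z\Vdash\dd\}.
\]
Every point of $Q$ satisfies $\gamma$. Moreover, there are $a_0\in Q$, $b_1\Vdash\x'$ and $r_1\in a_0\cdot b_1$ with $r_1\nVdash\B_{e_\x}$.

If $a\Vdash\Id$ and $r\in a\cdot u$, then every label true at $u$ is true at $r$. Hence so is every formula built from labels by $\land$ and $\lor$ that is true at $u$. In particular:
\begin{itemize}
\item[$(*)$] If $a\Vdash\Id$, $r\in a\cdot u$, $u\Vdash\G$ and $r\nVdash\B_\kappa$, then $u\nVdash\B_\kappa$, and $u$ and $r$ have the same unique label.
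\end{itemize}
The proof has four parts. We define good chains, extend them, remove their first factors, and read off a labelling.

\smallskip
\textbf{Part I.} The set $\ext{\G'}$ is closed under products. Indeed, let $u,v\Vdash\G'$ and $w\in u\cdot v$. Then $w\Vdash\G$. If $z\Vdash\G$, then $w\cdot z$ is contained in $u\cdot(v\cdot z)$ or in $v\cdot(u\cdot z)$, and both sets lie in $\ext\G$. So $w\Vdash\G\to\G$.

A \emph{chain of type} $c_1\cdots c_n$, where $c_1=\x$, is a sequence $u_1,\dots,u_n$ such that $u_1\Vdash\x'$ and, for $1\leq j<n$, we have $u_{j+1}\in u_j\cdot b_{j+1}$ for some \emph{factor} $b_{j+1}\Vdash c'_{j+1}$. All points of a chain satisfy $\G'$. Put $\kappa_j=e_{c_1}+\dots+e_{c_j}$ modulo $3$. The chain is \emph{good} if $u_j\nVdash\B_{\kappa_j}$ for all $j$.

In a good chain, each $u_j$ has a unique label $\ell_j$, of residue $\kappa_j$, and $\ell_1$ is initial. The point $u_j$ must satisfy the disjunct of $\G$ belonging to $\ell_j$, so $u_{j+1}\Vdash\mathtt{N}_{c_{j+1}}(\ell_j)$. Comparing residues gives
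\begin{equation}\label{eq:step}
 \ell_j\rhd_{c_{j+1}}\ell_{j+1}.
\end{equation}
We call $(c_1,\ell_1),\dots,(c_n,\ell_n)$ the \emph{trace} of the chain.

\smallskip
\textbf{Part II.} We find a set $\mathcal{T}$ of traces of good chains that contains a trace of length one and has the following property.
\begin{itemize}
\item[$(\dagger)$] If the last label of a trace in $\mathcal{T}$ is not $c$-final, then appending some pair $(c,\ell)$ gives another trace in $\mathcal{T}$.
\end{itemize}

\emph{Case \textnormal{(p)}.} Let $\mathcal{T}$ consist of the traces of the good chains with $u_1\in a_0\cdot b_1$. Since $a_0\Vdash\x'\to\x'$, every point of $a_0\cdot b_1$ satisfies $\x'$. In particular, $r_1$ is such a chain of length one.

Let $u_1,\dots,u_n$ be such a chain, with $\ell_n$ not $c$-final. By (h), there is $v_1\in a_0\cdot b_1$ with $u_1\in a_0\cdot v_1$. Lemma~\ref{lm:p} gives a chain $v_1,\dots,v_n$ of the same type with $u_j\in a_0\cdot v_j$ for all $j$. By $(*)$, it is good and has the same trace. Now $u_n\nVdash\B_{\kappa_n,c}$ and $a_0\Vdash\gamma$, so $v_n\nVdash\mathtt{A}_{\kappa_n,c}$. Hence there are $b\Vdash c'$ and $v_{n+1}\in v_n\cdot b$ with $v_{n+1}\nVdash\B_{\kappa_n+e_c}$. This proves $(\dagger)$.

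\emph{Case \textnormal{(s)}.} Let $\mathcal{T}$ consist of the traces of the good chains $u_1,\dots,u_n$ for which there are $a\in Q$ and $r\in a\cdot u_n$ with $r\nVdash\B_{\kappa_n}$. By $(*)$, the point $b_1$ is such a chain of length one, witnessed by $a_0$ and $r_1$.

Take such a chain, with witnesses $a$ and $r$ and with $\ell_n$ not $c$-final. By $(*)$, the only label of $r$ is $\ell_n$, so $r\nVdash\B_{\kappa_n,c}$. By (h) and the definition of $Q$, there is $a'\in Q$ with $a\in g\cdot a'$. By (s),
\[
 r\in(g\cdot a')\cdot u_n\subseteq a'\cdot(g\cdot u_n),
\]
so $r\in a'\cdot v$ for some $v\in g\cdot u_n$. Since $a'\Vdash\gamma$, we get $v\nVdash\dd\to\mathtt{A}_{\kappa_n,c}$. Hence there are $z\Vdash\dd$, $b\Vdash c'$ and $r'\in(v\cdot z)\cdot b$ with $r'\nVdash\B_{\kappa_n+e_c}$. Lemma~\ref{lm:s}, applied to $v\in g\cdot u_n$, gives
\[
 a''\in g\cdot z\subseteq Q\quad\text{and}\quad u_{n+1}\in u_n\cdot b\quad\text{with}\quad r'\in a''\cdot u_{n+1}.
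\]
By $(*)$, the extended chain is good, and $a''$ and $r'$ witness that its trace is in $\mathcal{T}$. This proves $(\dagger)$.

\smallskip
\textbf{Part III.} Let $\w=c_1\cdots c_n$ with $c_1=\x$, and suppose we are given a good chain of type $\w^+$. We show that there is a good chain of type $\w$ each of whose labels is $\rhd_\x$-related to the label at the corresponding position of the given chain.

Let $a_1$ be the first point of the given chain. Let $u_j$ be its point at the position corresponding to $c_j$, let $\ell_j$ be the label of $u_j$, and let $b'_j\Vdash c'_j$ be the factor by which $u_j$ is reached. Put $v_1=b'_1$. Then $a_1\Vdash\mathtt{H}$, $v_1\Vdash\x'$ and $u_1\in a_1\cdot v_1$. We find further points with
\[
 a_j\Vdash\mathtt{H},\qquad u_j\in a_j\cdot v_j,\qquad v_{j+1}\in v_j\cdot b'_{j+1}.
\]
In case (p), take $a_j=a_1$ and apply Lemma~\ref{lm:p}. In case (s), we have $u_{j+1}\in(u_j\cdot z)\cdot b'_{j+1}$ for some $z\Vdash\dd'$, and Lemma~\ref{lm:s} provides $a_{j+1}\in a_j\cdot z$ and $v_{j+1}$. For every point $v$, (s) gives $a_{j+1}\cdot v\subseteq z\cdot(a_j\cdot v)$. Since $z\Vdash\Id$ and the consequents in $\mathtt{H}$ are built from labels by $\land$ and $\lor$, it follows that $a_{j+1}\Vdash\mathtt{H}$.

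Thus $v_1,\dots,v_n$ is a chain of type $\w$. Since $a_j\Vdash\mathtt{Z}\to\mathtt{Z}$ and $u_j\nVdash\mathtt{Z}$, each $v_j$ has a unique label $\ell'_j$. By $\mathtt{H}$, either $\ell'_j=\ell_j$ or $\ell'_j\rhd_\x\ell_j$. Let $\kappa_j=e_{c_1}+\dots+e_{c_j}$. As $\ell_j$ has residue $\kappa_j+e_\x$, the label $\ell'_j$ has residue $\kappa_j+e_\x$ in the first case and $\kappa_j$ in the second.

We show by induction that the second case always holds. For $j=1$, the label $\ell'_1$ is initial and so has residue $e_\x=\kappa_1$. Suppose $\ell'_j$ has residue $\kappa_j$, and put $c=c_{j+1}$. Since $v_{j+1}\Vdash\mathtt{N}_c(\ell'_j)$, the residue of $\ell'_{j+1}$ is $\kappa_{j+1}$ or $\kappa_{j+1}-e_c$. Neither equals $\kappa_{j+1}+e_\x$ modulo $3$. So the new chain is good, and $\ell'_j\rhd_\x\ell_j$ for all $j$.

\smallskip
\textbf{Part IV.} Let $k\geq1$. Start with a trace in $\mathcal{T}$ of type $\w_{1,0}=\x$. By \eqref{eq:step}, appending $\dd$ does not change the last label. So by $(\dagger)$ and \eqref{eq:words}, we can extend the trace through the types $\w_{2,0},\w_{3,0},\dots$ until we reach a type $\w_{m,0}$ such that $m=k+1$ or the last label is $\x$-final. We then extend it through $\w_{m,1},\w_{m,2},\dots$ until we reach a type $\w_{m,n}$ such that $n=k$ or the last label is $\y$-final.

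Take a good chain with this trace. Applying Part III repeatedly, we obtain good chains of types $\w_{i,n}$ for $i=m,m-1,\dots,1$. Let $\lambda(i,j)$ be the label of the chain of type $\w_{i,n}$ at the last position of its prefix $\w_{i,j}$. Then $\lambda(1,0)$ is initial. By Part III, $\lambda(i,j)\rhd_\x\lambda(i+1,j)$, and by \eqref{eq:words} and \eqref{eq:step}, $\lambda(i,j)\rhd_\y\lambda(i,j+1)$. So $\lambda$ is a labelling of $[1,m]\times[0,n]$ that meets the hypotheses of Lemma~\ref{lm:labtotile}. Hence $\W$ tiles a $k\times k$ square. As $k$ was arbitrary, $\W$ tiles the plane.
\end{proof}

\subsection{The second tiling lemma}

\begin{Lemma}\label{lm:second}
If $\W$ tiles the plane, then a semilattice frame refutes $\psi_\W$. If $\W$ tiles the plane periodically, then a finite one does.
\end{Lemma}
\begin{proof}
Take $R$ and $\lambda$ from Lemma~\ref{lm:tiletolab}. Let $X$ and $Y$ be disjoint sets, of sizes $P+1$ and $P$ in the periodic case and countably infinite otherwise. We use the frame $(\Pfin(X\cup Y),\cup,\varnothing)$. For a point $u$, put $\#u=(|u\cap X|,|u\cap Y|)\in R$. Define
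\begin{align*}
 V(\ell)&=\{u\mid\lambda(\#u)=\ell\},& V(\dd)&=\{\varnothing\},\\
 V(\x)&=\{\{a\}\mid a\in X\},& V(\y)&=\{\{a\}\mid a\in Y\}.
\end{align*}
Each point has exactly one label, so $\ext{\mathtt{Z}}=\varnothing$. If $b\in V(c)$, then $\#(u\cup b)$ is $\#u$ or $\#u+e_c$. Hence $\G$ holds everywhere, and so does $\G'$. For the same reason, $\mathtt{H}$ holds on $V(\x)$. Since $\lambda(1,0)$ is initial and $\varnothing\Vdash\Id$, we conclude that $\ext{c'}=V(c)$ for each letter $c$. Note also that $\ext{\dd\to\varphi}=\ext\varphi$ for every $\varphi$.

We check that $\varnothing\Vdash\gamma$. The first two conjuncts are clear. For the third, suppose $u\nVdash\B_{\kappa,c}$. Then $\lambda(\#u)$ has residue $\kappa$ and is not $c$-final, so $\#u+e_c\in R$. Hence there is $b\in V(c)$ with $\#(u\cup b)=\#u+e_c$, and $u\cup b\nVdash\B_{\kappa+e_c}$. So $u$ refutes both $\mathtt{A}_{\kappa,c}$ and $\dd\to\mathtt{A}_{\kappa,c}$, as required.

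Finally, any point of $V(\x)$ satisfies $\x'$ and refutes $\B_{e_\x}$. So $\varnothing$ satisfies the antecedent of $\psi_\W$ and refutes its consequent.
\end{proof}

\section{Reduction to one variable}\label{sec:one}

Call a variable \emph{proper} in a semilattice model if it is false at $0$ and true at some point. The following lemma stores two proper variables in one. It places two copies of the model above the original, and adds a few points that make the copies definable.

Define formulas of $\Lor$ by
\begin{align*}
 D&:=p\to p,& F&:=p\lor D\to p,& E&:=p\to D,\\
 C_1&:=p\lor E\to p,& C_2&:=p\lor C_1\to p,& U&:=(C_1\to F)\lor(C_2\to F).
\end{align*}

\begin{Lemma}\label{lm:merge}
Let $q_1,q_2$ be proper in the semilattice model $(S,V)$. Then there are a semilattice frame $S'$, finite if $S$ is, and a value for $p$ in $S'$ such that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $S$ is a subsemilattice of $S'$ containing $0$, and $S'\setminus S$ is upward closed;
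\item $p$ is proper and $\ext U=S'\setminus S$;
\item $\ext{C_i\to p}\cap S=V(q_i)$ for $i=1,2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $S^+=S\cup\{a,b\}$, where $b$ is a new top and the only point strictly below $a$ is $0$. This is a semilattice in which $m\sqcup a=b$ for all $m\in S\setminus\{0\}$. Put $S_i=S^+\times\{i\}$, write $u_i$ for $(u,i)$, and let
\[
 S'=S\cup S_1\cup S_2\cup\{e,\infty\}.
\]
Order each of $S$, $S_1$, $S_2$ as before. For $m\in S$, let $m\leq u_i$ iff $m\leq u$ in $S^+$. The points strictly below $e$ are $0$ and $0_2$, and $\infty$ is the top. There are no other comparabilities. This order has binary joins. Within $S$, $S_1$ and $S_2$ they are unchanged, and for $m\in S$,
\[
 m\sqcup u_i=(m\sqcup u)_i,\qquad u_1\sqcup v_2=\infty,\qquad
 w\sqcup e=\begin{cases}e&\text{if }w\in\{0,0_2,e\},\\ \infty&\text{otherwise.}\end{cases}
\]
So (a) holds. Give $p$ the value
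\[
 P=\{m_i\mid i\in\{1,2\},\ m\in V(q_i)\}\cup\{a_1,a_2,\infty\}.
\]
Then $p$ is proper, and $0_1,0_2\notin P$. We compute the values of the formulas in turn.

First, $\ext D=\{0,0_1,0_2,e,\infty\}$. Indeed, each of these points sends every $w\in P$ to $w$ or to $\infty$ under join. Every other point has a join with an element of $P$ that equals $b_1$ or $b_2$, and these are not in $P$. For $m\in S\setminus\{0\}$ we have $m\sqcup a_1=b_1$ and $m_i\sqcup a_i=b_i$. Also $b_i\sqcup a_i=b_i$, and $a_i\sqcup m_i=b_i$ for any $m\in V(q_i)$.

A point satisfying $F$ satisfies $D$ and $D\to p$. Since $0\Vdash D$, it lies in $\ext D\cap P$. Hence $\ext F=\{\infty\}$.

Every point of $S\cup S_1\cup S_2$ has a join with $a_1$ or $a_2$ that lies in $\{a_1,b_1,a_2,b_2\}$, hence outside $\ext D$. On the other hand, $e\sqcup w=\infty$ for all $w\in P$. Hence $\ext E=\{e,\infty\}$.

It follows that
\begin{align*}
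 \ext{C_1}&=\{w\in\ext D\mid w\sqcup e\in P\}=\{0_1,\infty\},\\
 \ext{C_2}&=\{w\in\ext D\mid w\sqcup0_1\in P\}=\{0_2,e,\infty\}.
\end{align*}
Therefore $\ext{C_1\to F}=S_2\cup\{e,\infty\}$ and $\ext{C_2\to F}=S_1\cup\{\infty\}$, which proves (b).

Finally, let $m\in S$. Then $m\Vdash C_1\to p$ iff $m_1\in P$ iff $m\in V(q_1)$. Likewise, $m\Vdash C_2\to p$ iff $m\in V(q_2)$ and $m\sqcup e\in P$. The second condition follows from the first, since $m\in V(q_2)$ implies $m\neq0$. This proves (c).
\end{proof}

By a \emph{disjunction of implications} we mean a formula built from one or more implications by $\lor$.

\begin{Proposition}\label{pr:one}
From a finite set of variables one can compute a substitution $\sigma$, sending each of them to a disjunction of implications in $\Lor$, with the following property. For every semilattice model $\mathfrak{M}$ there is a semilattice model $\mathfrak{M}'$, finite if $\mathfrak{M}$ is, such that for all formulas $\varphi$ in the given variables,
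\[
 \mathfrak{M},0\Vdash\varphi\qquad\text{iff}\qquad\mathfrak{M}',0\Vdash\sigma\varphi .
\]
\end{Proposition}
\begin{proof}
We first make all variables proper. Take two new variables $s,u$, and substitute $(s\to q)\lor u$ for each given variable $q$. Given $\mathfrak{M}=(S,V)$, let $S'$ be the product semilattice $S\times\{0,1\}$ with a new top $\infty$, and identify $S$ with $S\times\{0\}$. Put
\[
 V'(s)=\{(0,1)\},\qquad V'(u)=S'\setminus S,\qquad V'(q)=(V(q)\times\{1\})\cup\{\infty\}.
\]
All these variables are proper, and $\ext{(s\to q)\lor u}'=V(q)\cup(S'\setminus S)$. By Lemma~\ref{lm:upset}, truth at $0$ is preserved in both directions.

Now suppose there are at least two variables, all proper and, after renaming, all different from $p$. Choose two of them, $q_1$ and $q_2$, and substitute
\[
 q_i\mapsto(C_i\to p)\lor U,\qquad q\mapsto q\lor U\quad\text{for each other variable $q$}.
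\]
Take $S'$ and the value of $p$ from Lemma~\ref{lm:merge}, and leave the values of the other variables unchanged. There is now one variable fewer, and all variables are still proper. By Lemmas~\ref{lm:merge} and~\ref{lm:upset}, truth at $0$ is again preserved in both directions.

Repeat this until only $p$ is left, and let $\sigma$ be the composite substitution. It does not depend on $\mathfrak{M}$, and it introduces no conjunction. The last step replaces both remaining variables by disjunctions of implications, so $\sigma$ has the stated form.
\end{proof}

\section{Eliminating conjunction}\label{sec:conj}

Throughout this section, $\varphi\leq\psi$ means that $\varphi\to\psi$ is a theorem of $\TWJ$. By the affixing rules, $\leq$ is transitive, and $\to$ is antitone in its first argument and monotone in its second.

Implications with a common consequent can be conjoined without $\land$, by forming the disjunction of their antecedents. We first show how to strengthen suitable formulas to implications with a common consequent. We then replace an arbitrary implication by a problem whose hypotheses are all of this suitable kind.

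\subsection{Combining hypotheses}
Write $\Box\varphi$ for $(p\to p)\to\varphi$, and $\Box^r$ for its $r$-fold iterate.

\begin{Lemma}\label{lm:dn}
Let $r\geq1$ and $H=Y_1\to\dots\to Y_r\to f$, where $f,Y_1,\dots,Y_r\in\Lor$ and each $Y_j$ is a disjunction of implications. Then $(H\to\Box^rf)\to f\ \leq\ H$.
\end{Lemma}
\begin{proof}
For every $\beta\in\Lor$ we have $p\to p\leq\beta\to\beta$. This follows by induction on $\beta$, using prefixing for $\to$ and the disjunction axioms for $\lor$. By suffixing, then,
\[
 \alpha\to\beta\ \leq\ (\beta\to\beta)\to(\alpha\to\beta)\ \leq\ \Box(\alpha\to\beta).
\]
Since $\Box$ is monotone, $Y_j\leq\Box Y_j$ for every $j$.

Put $H_r=f$ and $H_{j}=Y_{j+1}\to H_{j+1}$ for $0\leq j<r$, so that $H_0=H$. Put $A_j=H\to\Box^jH_j$. For $0\leq j<r$, one use of suffixing and then $j$ uses of prefixing give
\begin{equation}\label{eq:dn}
 Y_{j+1}\ \leq\ \Box Y_{j+1}\ \leq\ H_j\to\Box H_{j+1}\ \leq\ \Box^jH_j\to\Box^{j+1}H_{j+1}.
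\end{equation}
For $j=0$, this says $Y_1\leq A_1$. For $1\leq j<r$, suffixing and \eqref{eq:dn} give
\[
 A_j\ \leq\ (\Box^jH_j\to\Box^{j+1}H_{j+1})\to A_{j+1}\ \leq\ Y_{j+1}\to A_{j+1}.
\]
Hence $Y_1\leq Y_2\to\dots\to Y_r\to A_r$. With $r-1$ uses of prefixing, we conclude that
\[
 A_r\to f\ \leq\ (Y_2\to\dots\to Y_r\to A_r)\to H_1\ \leq\ Y_1\to H_1=H.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lm:combine}
Let $\Delta$ be a finite nonempty set of formulas $H$ as in Lemma~\ref{lm:dn}, all with the same $f$, and with $r=r(H)$ arguments. Put
\[
 \xi:=\Big[\bigvee_{H\in\Delta}(H\to\Box^{r(H)}f)\Big]\to f .
\]
Then $\xi\leq\bigwedge\Delta$. Moreover, in a semilattice model, $0\Vdash\bigwedge\Delta$ implies $0\Vdash\xi$.
\end{Lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lm:dn}. For the second, suppose $u\Vdash H\to\Box^{r(H)}f$ with $H\in\Delta$. Since $0$ satisfies $H$ and $p\to p$, and $u\sqcup0=u$, we get $u\Vdash f$.
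\end{proof}

\subsection{Abbreviating subformulas}
Fix an implication $\varphi_1\to\varphi_2$ in $\mathcal{L}$, and let $\Sigma$ be the set of subformulas of $\varphi_1$ and $\varphi_2$. A \emph{choice} is a function $\pi$ that assigns to each disjunction $\chi\in\Sigma$ one of its two disjuncts $\pi(\chi)$. Let $\Pi$ be the set of choices. Let $\Pi^*=\Pi\cup\{*\}$, where $*$ is a new index that acts on disjunctions like some fixed choice.

Take variables $s_i$ for $i\in\Sigma\cup\Pi^*$ and $g_\pi$ for $\pi\in\Pi^*$, and put
\[
 f:=\bigvee_{\pi\in\Pi^*}g_\pi,\qquad v_i:=s_i\to f,\qquad v_{i,j}:=s_i\lor s_j\to f.
\]
Thus $v_{i,j}$ is provably equivalent to $v_i\land v_j$. The formula $v_\chi$ will stand for $\chi$. We make the common consequent $f$ a disjunction so that case distinctions can be recovered from it. Let $\Delta$ consist of the following formulas, for all $\chi\in\Sigma$ and $\pi\in\Pi^*$:
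\begin{enumerate}[label=(\arabic*)]
\item $v_\chi\to v_\chi$, \ $v_\chi\to f$ \ and \ $g_\pi\to v_\pi$;
\item $v_\chi\to v_{\alpha,\beta}$ \ and \ $v_{\alpha,\beta}\to v_\chi$, \ if $\chi=\alpha\land\beta$;
\item $v_\chi\to(v_\alpha\to v_\beta)$ \ and \ $(v_\alpha\to v_\beta)\to v_\chi$, \ if $\chi=\alpha\to\beta$;
\item $v_\alpha\to v_\chi$, \ $v_\beta\to v_\chi$ \ and \ $v_{\chi,\pi}\to v_{\pi(\chi)}$, \ if $\chi=\alpha\lor\beta$.
\end{enumerate}
Each member of $\Delta$ is free of $\land$ and has the form $Y_1\to\dots\to Y_r\to f$ with $1\leq r\leq3$.

\begin{Lemma}\label{lm:abbproof}
If $\varphi_1\leq\varphi_2$, then $\bigwedge\Delta\leq v_{\varphi_1}\to v_{\varphi_2}$.
\end{Lemma}
\begin{proof}
Write $\alpha\preceq\beta$ for $\bigwedge\Delta\leq\alpha\to\beta$, and $\alpha\approx\beta$ when this holds in both directions. The relation $\preceq$ has the following properties.
\begin{itemize}
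\item If $\alpha'\leq\alpha\preceq\beta\leq\beta'$, then $\alpha'\preceq\beta'$, by the affixing rules.
\item It is transitive, by hypothetical syllogism.
\item If $\alpha\preceq\beta$ and $\alpha\preceq\beta'$, then $\alpha\preceq\beta\land\beta'$. If $\alpha\preceq\beta$ and $\alpha'\preceq\beta$, then $\alpha\lor\alpha'\preceq\beta$. These are given by axioms of $\mathsf{B}^+$.
\item If $\alpha'\preceq\alpha$ and $\beta\preceq\beta'$, then $\alpha\to\beta\preceq\alpha'\to\beta'$, by suffixing, prefixing and transitivity.
\end{itemize}
Hence $\approx$ is transitive and compatible with all three connectives.

By (2) and (3), we have $v_{\alpha\land\beta}\approx v_\alpha\land v_\beta$ and $v_{\alpha\to\beta}\approx v_\alpha\to v_\beta$ for the conjunctions and implications in $\Sigma$. Let $\chi=\alpha\lor\beta\in\Sigma$. By (4), $v_\alpha\lor v_\beta\preceq v_\chi$. Conversely, (1) gives $v_\chi\preceq v_\chi$ and $v_\chi\preceq f\preceq\bigvee_\pi v_\pi$. So by distributivity and (4),
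\[
 v_\chi\ \preceq\ v_\chi\land\bigvee_\pi v_\pi\ \leq\ \bigvee_\pi v_{\chi,\pi}\ \preceq\ v_\alpha\lor v_\beta .
\]

Let $\widehat\chi$ be the result of substituting $v_q$ for each variable $q$ in $\chi$. By induction, $v_\chi\approx\widehat\chi$ for all $\chi\in\Sigma$, with (1) as the base case. If $\varphi_1\leq\varphi_2$, then $v_{\varphi_1}\preceq\widehat{\varphi_1}\leq\widehat{\varphi_2}\preceq v_{\varphi_2}$.
\end{proof}

\begin{Lemma}\label{lm:abbmodel}
If a semilattice frame $S$ refutes $\varphi_1\to\varphi_2$, then there is a semilattice model, finite if $S$ is, in which $0\Vdash\bigwedge\Delta$ and $0\nVdash v_{\varphi_1}\to v_{\varphi_2}$.
\end{Lemma}
\begin{proof}
Fix a refuting model on $S$. By Lemma~\ref{lm:upset}, we may add a new top at which all variables are true. So we may assume that $X_\chi:=\ext\chi$ is nonempty for every $\chi\in\Sigma$. For $\pi\in\Pi$, let $X_\pi$ be the set of $m\in S$ such that $m\Vdash\chi$ implies $m\Vdash\pi(\chi)$ for every disjunction $\chi\in\Sigma$. The sets $X_\pi$ cover $S$.

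Put $I=\Sigma\cup\Pi$, write $m_i$ for $(m,i)$, and let
\[
 S'=S\cup(S\times I)\cup\{a,b,c,\infty\}.
\]
Give $S'$ the order generated by the orders of $S$ and of its copies $S\times\{i\}$, together with
\[
 m<m_i<b<\infty,\qquad m<a<b,\qquad m<c<\infty\qquad(m\in S,\ i\in I).
\]
This is a semilattice frame extending $S$. For $m,m'\in S$ and $i\neq j$, we have
\[
 m\sqcup m'_i=m_i\sqcup m'_i=(m\sqcup m')_i,\qquad m_i\sqcup m'_j=m_i\sqcup a=b,
\]
and $w\sqcup c=\infty$ for all $w\notin S\cup\{c\}$. Let $T=S\cup\{m_i\mid i\in I,\ m\in X_i\}\cup\{a,\infty\}$. For $\pi\in\Pi$ and $i\in I$, put
\[
 V'(g_\pi)=X_\pi,\qquad V'(g_*)=T\setminus S,\qquad V'(s_i)=\{0,0_i,a\},\qquad V'(s_*)=\{c\}.
\]
Then $\ext f'=T$. We claim that, for $i\in I$ and $\alpha\to\beta\in\Sigma$,
\begin{gather*}
 \ext{v_i}'=X_i\cup\{\infty\},\qquad \ext{v_*}'=S'\setminus(S\cup\{c\}),\\
 \ext{v_\alpha\to v_\beta}'=X_{\alpha\to\beta}\cup\{\infty\}.
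\end{gather*}

For the first equation, note that $\infty$ satisfies $v_i$. The joins of $m\in S$ with $0$, $0_i$ and $a$ are $m$, $m_i$ and $a$, and all three lie in $T$ iff $m\in X_i$. The remaining points refute $v_i$, because $m_j\sqcup a=a\sqcup0_i=b$ and neither $b$ nor $c$ is in $T$. The second equation holds since $c\notin T$ and $\infty\in T$. The third is clear on $S\cup\{\infty\}$, by the first. If $w\notin S\cup\{\infty\}$, pick $m\in X_\alpha$. Then $w\sqcup m\notin S\cup\{\infty\}$, so $w\nVdash v_\alpha\to v_\beta$.

Each formula of $\Delta$ holds at $0$ iff the value of its antecedent is included in that of its consequent. All these inclusions now follow from the three equations. In particular, for the last formula of (4), we use $X_\chi\cap X_\pi\subseteq X_{\pi(\chi)}$ when $\pi\in\Pi$, and $\ext{v_\chi}'\cap\ext{v_*}'=\{\infty\}$ when $\pi=*$. Finally, $X_{\varphi_1}\not\subseteq X_{\varphi_2}$, so $0\nVdash v_{\varphi_1}\to v_{\varphi_2}$.
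\end{proof}

\begin{Proposition}\label{pr:conj}
From an implication $\varphi\in\mathcal{L}$ one can compute $\varphi^\circ\in\Lor$ such that $\varphi\in\TWJ$ implies $\varphi^\circ\in\TWJ$, and $\varphi\notin\Sfin$ implies $\varphi^\circ\notin\Sfin$.
\end{Proposition}
\begin{proof}
Write $\varphi=\varphi_1\to\varphi_2$, and form $\Delta$ as above. Let $\sigma$ be the substitution of Proposition~\ref{pr:one} for the variables $s_i$ and $g_\pi$. It sends every $\land$-free formula in these variables to a disjunction of implications in $\Lor$. So Lemma~\ref{lm:combine} applies to $\sigma\Delta$, with common consequent $\sigma f$, and gives a formula $\xi\in\Lor$. Put
\[
 \varphi^\circ:=\xi\to\sigma(v_{\varphi_1}\to v_{\varphi_2}).
\]
If $\varphi\in\TWJ$, then $\xi\leq\bigwedge\sigma\Delta\leq\sigma(v_{\varphi_1}\to v_{\varphi_2})$, by Lemma~\ref{lm:combine}, Lemma~\ref{lm:abbproof} and substitution. If $\varphi\notin\Sfin$, then Lemma~\ref{lm:abbmodel} and Proposition~\ref{pr:one} give a finite semilattice model in which $0$ satisfies $\bigwedge\sigma\Delta$ but not $\sigma(v_{\varphi_1}\to v_{\varphi_2})$. By Lemma~\ref{lm:combine}, $0\Vdash\xi$, and so $0\nVdash\varphi^\circ$.
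\end{proof}

\section{Results}\label{sec:results}

We can now combine the tiling lemmas with the two translations.

\begin{Theorem}\label{th:main}
Let $\mathsf{L}\subseteq\mathcal{L}$ be any set of formulas.
\begin{enumerate}[label=\textnormal{(\Alph*)}]
\item If $\BJP\cap\BJS\subseteq\mathsf{L}\subseteq\Sfin$, then $\mathsf{L}\cap\Lone$ is undecidable.
\item If $\TWJ\subseteq\mathsf{L}\subseteq\Sfin$, then $\mathsf{L}\cap\Lor$ is undecidable.
\end{enumerate}
\end{Theorem}
\begin{proof}
For (A), put $\theta_\W=\sigma\psi_\W$, where $\sigma$ is given by Proposition~\ref{pr:one} for the variables of $\psi_\W$. For (B), put $\theta_\W=\psi_\W^\circ$. In both cases $\theta_\W$ is computable from $\W$ and lies in the stated fragment.

If $\W$ does not tile the plane, then $\psi_\W\in\BJP\cap\BJS\subseteq\TWJ$ by Lemma~\ref{lm:first}. Hence $\theta_\W\in\mathsf{L}$, by closure under substitution in (A) and by Proposition~\ref{pr:conj} in (B). If $\W$ tiles the plane periodically, then $\psi_\W\notin\Sfin$ by Lemma~\ref{lm:second}. Hence $\theta_\W\notin\Sfin$, by Proposition~\ref{pr:one} or~\ref{pr:conj}, and so $\theta_\W\notin\mathsf{L}$.

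By Theorem~\ref{th:GK}, the set $\{\W\mid\theta_\W\in\mathsf{L}\}$ is undecidable.
\end{proof}

The first consequence is the answer to the question of~\cite{U07,U16}.

\begin{Theorem}
The one-variable fragments of $\mathsf{R}$, $\mathsf{E}$, $\mathsf{T}$ and $\mathsf{S}$ are undecidable, even when restricted to the connectives $\to$ and $\lor$.
\end{Theorem}
\begin{proof}
Each of these logics contains $\TWJ$. The logics $\mathsf{E}$ and $\mathsf{T}$ are contained in $\mathsf{R}$, and $\mathsf{R}$ is a conservative extension of $\mathsf{R}^+$~\cite{RM73}. So the $\mathcal{L}$-fragment of each of the four is contained in $\mathsf{S}\subseteq\Sfin$, and Theorem~\ref{th:main}(B) applies.
\end{proof}

For $\mathsf{R}^+$ and $\mathsf{S}$, this settles the decision problem for every fragment given by a set of connectives and a number of variables.

\begin{Corollary}
Let $\mathsf{L}$ be $\mathsf{R}^+$ or $\mathsf{S}$, let $n\geq1$, and let $C\subseteq\{\to,\land,\lor\}$. The fragment of $\mathsf{L}$ with $n$ variables and connectives from $C$ is undecidable iff $C$ contains both $\to$ and $\lor$.
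\end{Corollary}
\begin{proof}
One direction is Theorem~\ref{th:main}(B). For the other, the $\{\to,\land\}$-fragments of the two logics coincide~\cite{U72} and are decidable~\cite{Meyer}. A formula without $\to$ is refuted by making all variables false everywhere.
\end{proof}

We also obtain an exact account of which of the three axioms of~\cite{K26} force undecidability.

\begin{Corollary}
Let $\mathsf{L}_0$ be the extension of $\mathsf{B}^+$ by some of hypothetical syllogism, prefixing and suffixing. Then every logic between $\mathsf{L}_0$ and $\Sfin$ is undecidable iff the added axioms include hypothetical syllogism and at least one of the other two.
\end{Corollary}
\begin{proof}
One direction is Theorem~\ref{th:main}(A). If the condition fails, then $\mathsf{L}_0$ is contained in $\mathsf{TW}^+$ or in the extension of $\mathsf{B}^+$ by hypothetical syllogism alone. Both are contained in $\Sfin$, and both are decidable, by~\cite{Giambrone} and~\cite{Brady} respectively.
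\end{proof}

The upper end of the interval gives an analogue of Trakhtenbrot's theorem.

\begin{Corollary}
The set $\Sfin\cap\Lor$ is not recursively enumerable. In particular, $\Sfin$ has no recursive axiomatization, and some formula of $\Lor$ is refuted by an infinite semilattice frame but by no finite one.
\end{Corollary}
\begin{proof}
The set is undecidable by Theorem~\ref{th:main}(B), and its complement is enumerated by searching through the finite models. It must therefore differ from $\mathsf{S}\cap\Lor$, which is recursively enumerable because refutability in a semilattice model is first-order satisfiability.
\end{proof}

We close with two limits of the method. First, \S\ref{sec:conj} uses both prefixing and suffixing, so we leave open whether the $\{\to,\lor\}$-fragments of $\BJP$ and $\BJS$ are undecidable. Second, all our countermodels are semilattices. We therefore make no claim about the one-variable fragment of $\mathsf{KR}$, a logic to which Urquhart's geometric method~\cite{U84} does apply.

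\end{document}
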